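\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\PM}{pm}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The maximum number of perfect matchings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximum number of perfect matchings of a simple planar graph on an even number $n$ of vertices is $\Theta\big((1+\sqrt2)^{n/2}\big)$. The best earlier exponential bound was $6^{n/4}$, due to Buchin, Knauer, Kriegel, Schulz and Seidel. More precisely, every planar graph $G$ on $n$ vertices satisfies
$$\PM(G)\leq 125\,(1+\sqrt2)^{n/2-6},$$
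with equality only for the icosahedron. Thin triangulated cylinders attain the growth rate. The upper bound follows from a Hadamard-type inequality for arbitrary real matrices supported on a planar graph.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the largest possible number of perfect matchings of a planar graph. All graphs are simple, and $\PM(G)$ denotes the number of perfect matchings of $G$.

Among general graphs with given degrees the extremal examples are unions of complete bipartite graphs, see Br\`egman \cite{Br} and Alon and Friedland \cite{AF}. Planar graphs behave differently, since their perfect matchings are counted by a determinant. Kasteleyn \cite{Ka} proved that every connected plane graph has an orientation in which each even cycle enclosing an even number of vertices has an odd number of edges in either direction. He also proved that the skew adjacency matrix $K$ of such an orientation satisfies
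\begin{equation}\label{kasteleyn}
\det K=\PM(G)^2.
\end{equation}
Together with Hadamard's inequality and Euler's formula this gives the following bound.

\begin{Th}[Buchin, Knauer, Kriegel, Schulz and Seidel \cite{BKKSS}]\label{old}
A planar graph on $n$ vertices has at most $6^{n/4}$ perfect matchings.
\end{Th}

Theorem~\ref{old} was used in \cite{BKKSS} to count Hamiltonian cycles of planar graphs, and by Sharir, Sheffer and Welzl \cite{SSW} to count crossing-free spanning cycles of point sets. Behmaram and Friedland \cite{BF} gave sharp bounds for $3$-regular and $4$-regular planar graphs, and improved on Hadamard's bound for graphs without $4$-cycles. For general planar graphs the base $6^{1/4}=1.5650\ldots$ has, to our knowledge, not been improved. The natural candidate for the optimum is the triangular lattice. Its dimer entropy is about $0.4286$ per vertex \cite{FMS}, which corresponds to the base $1.535$. For the opposite problem, the minimum number of perfect matchings, see \cite{GJVZ}.

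We determine the maximum up to a constant factor. The correct base is
$$\sqrt{1+\sqrt2}=1.5537\ldots,$$
so Theorem~\ref{old} is not tight, and the triangular lattice is not extremal.

\begin{Th}\label{main}
If $G$ is a planar graph on $n$ vertices other than the icosahedron, then
$$\PM(G)\leq \sqrt{3/8}\,(1+\sqrt2)^{n/2}.$$
For every even $n\geq 6$ there is a planar graph on $n$ vertices with at least $\frac12(1+\sqrt2)^{n/2}-2$ perfect matchings.
\end{Th}

Here $\sqrt{3/8}=0.612\ldots$, while the icosahedron has $125=0.631\ldots\cdot(1+\sqrt2)^6$ perfect matchings. This gives the statement in the abstract. The upper bound does not depend on the signs in $K$. We will prove the following stronger result.

\begin{Th}\label{det}
Let $G$ be a planar graph on $n$ vertices other than the icosahedron. Let $M$ be a real matrix indexed by the vertices of $G$, with $|M_{uv}|\leq 1$ if $uv$ is an edge and $M_{uv}=0$ otherwise. Then
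$$|\det M|\leq \frac38\,(1+\sqrt2)^n.$$
\end{Th}

We may take $G$ to be a triangulation and the entries on its edges to be $\pm1$. If two vertices have an odd number of common neighbors, then their rows are not orthogonal, and there is a loss in Hadamard's inequality. Behmaram and Friedland \cite{BF} used this loss for graphs without $4$-cycles, and parity arguments for Gram matrices are classical in the maximal determinant problem \cite{BEHO}. Our task is to control the cancellations caused by $4$-cycles, and to measure the remaining loss exactly. The proof is a discharging argument. Its numerical inequalities can be checked with a pocket calculator.
\bigskip

\noindent\textbf{Notation.} The degree of $v$ is $d_v$ or $d(v)$. A triangulation is a maximal planar graph on at least four vertices, drawn on the sphere. Logarithms are natural. We fix the constants
$$\alpha=3+2\sqrt2,\qquad \tau=\log\frac6\alpha=0.029012\ldots,\qquad \beta=0.019,\qquad \eps=0.0051.$$
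Note that $\alpha=(1+\sqrt2)^2$ and $\alpha+1/\alpha=6$.
\bigskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec:gram} contains an inequality for positive definite integer matrices. Section~\ref{sec:lobes} describes the second neighborhood of a vertex in a triangulation. In Section~\ref{sec:proof} we combine the two to prove Theorem~\ref{det}. In Section~\ref{sec:revisited} we return to Theorem~\ref{main} and give the construction.

\section{The Gram matrix}\label{sec:gram}

Planarity plays no role in this section. Let $N$ be a positive definite symmetric integer matrix, and write $d_v=N_{vv}$.

\begin{Def}
The \emph{graph of $N$} joins distinct indices $u,v$ if $N_{uv}\neq0$. The degree of $v$ in this graph is $k_v$. A component is \emph{special} if it is a cycle, $d_v\leq7$ for all of its vertices, and $|N_{uv}|=1$ for all of its edges. Let $e(N)$ be the number of special components.
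\end{Def}

Put $h(d)=\log d$ for $d\leq8$ and $h(d)=\log8+(d-8)/8$ for $d\geq8$. Define $g(d,k)$ by the following table.
$$\begin{array}{|c|cccc|}\hline
 & d\leq5 & d=6 & d=7 & d\geq8\\ \hline
k=0 & 0&0&0&0\\
k=1 & \beta & 0.0138 & 0.009 & 0\\
k\geq2 & 2\beta & \tau & 0.0196 & 0\\ \hline
\end{array}$$

\begin{Th}\label{gram}
We have
\begin{equation}\label{gram-ineq}
\log\det N\leq \sum_v\big(h(d_v)-g(d_v,k_v)\big)+2\eps\, e(N).
\end{equation}
\end{Th}

\subsection{Paths and cycles} We begin with the case responsible for the constant $\alpha$.

\begin{Lemma}\label{paths}
Inequality \eqref{gram-ineq} holds if the graph of $N$ is a path or a cycle, the nonzero off-diagonal entries are $\pm1$, and all $d_v\in\{5,6,7\}$.
\end{Lemma}

\begin{proof}
Number the vertices $1,\dots,r$ along the path or cycle. The case $r=1$ is trivial. Let
$$\theta=\frac1{\alpha^2-1}=0.030330\ldots,\qquad \kappa(d)=\frac\tau2+\theta\log\frac6d.$$
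Then $\kappa(5)>0.02003$, $\kappa(6)>0.0145$ and $\kappa(7)>0.00983$. Hence for $d=5,6,7$ we have
\begin{equation}\label{kappa}
g(d,2)\leq2\kappa(d),\qquad g(d,1)\leq\kappa(d)-0.00065.
\end{equation}
Each map $\sigma\mapsto d_i-1/\sigma$ takes $[4.79,7]$ into itself. Suppose that the numbers $\sigma_i$ lie in this interval and satisfy $\sigma_i=d_i-1/\sigma_{i-1}$. Put $t_i=\log(d_i/\sigma_i)$. Then $t_i=F(-\log(d_i\sigma_{i-1}))$, where $F(z)=-\log(1-e^z)$. The function $F$ is convex, and at $z=-\log(6\alpha)$ it has value $\tau$ and derivative $\alpha^{-2}$. Therefore
$$t_i\geq\tau+\alpha^{-2}\left(\log\frac6{d_i}+\log\frac6{d_{i-1}}+t_{i-1}-\tau\right).$$
After multiplication by $1+\theta$ this becomes
\begin{equation}\label{telescope}
t_i+\theta(t_i-t_{i-1})\geq\kappa(d_i)+\kappa(d_{i-1}).
\end{equation}

For a path take $\sigma_1=d_1$. Then $\det N=\prod\sigma_i$ and $t_1=0$. Moreover,
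$$\theta t_r\leq-\theta\log\left(1-\frac1{5\cdot4.79}\right)<0.0013.$$
Summing \eqref{telescope} and using \eqref{kappa}, we get $\sum t_i\geq\sum k_i\kappa(d_i)-0.0013\geq\sum g(d_i,k_i)$, as required.

For a cycle the intermediate value theorem gives a solution with $\sigma_0=\sigma_r$, and then \eqref{telescope} gives $\sum t_i\geq\sum g(d_i,2)$. Let $T_i=\left(\begin{smallmatrix}d_i&-1\\1&0\end{smallmatrix}\right)$. The product $T_r\cdots T_1$ has determinant $1$, and it has the eigenvector $(\sigma_0,1)^T$ with eigenvalue $\rho=\prod\sigma_i$. Thus
$$\det N=\operatorname{tr}(T_r\cdots T_1)\pm2\leq\rho\,(1+1/\rho)^2.$$
If $r\geq4$, then $2\log(1+1/\rho)\leq2/4.79^4<2\eps$, and we are done. If $r=3$, then $\det N\leq d_1d_2d_3-d_1-d_2-d_3+2$. This gives the following upper bounds for $10^4\big(\log\det N-\sum(\log d_i-g(d_i,2))\big)$.
$$\begin{array}{|c|cccccccccc|}\hline
\text{diagonal}&555&556&557&566&567&577&666&667&677&777\\ \hline
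\text{bound}&42&71&60&91&74&53&101&78&51&19\\ \hline
\end{array}$$
All of them are less than $10^4\cdot2\eps=102$.
\end{proof}

\subsection{Deleting a vertex} We reduce the general case to Lemma~\ref{paths}.

\begin{proof}[Proof of Theorem~\ref{gram}]
Replacing a diagonal entry $d_v<5$ by $5$ multiplies the determinant by $1+(5-d_v)(N^{-1})_{vv}\geq5/d_v$, and adds exactly $\log(5/d_v)$ to the right-hand side of \eqref{gram-ineq}. So we may assume that all $d_v\geq5$. We use induction on the order of $N$.

Let $N'$ arise by deleting the row and column of a vertex $v$. Then $\det N=(d_v-\xi)\det N'$, where
$$\xi=\max_t\Big(2\sum_{u\neq v}N_{uv}t_u-t^TN't\Big).$$
For a set $S$ of neighbors of $v$ put $r_u=\sum_{u'\in S\setminus\{u\}}|N_{uu'}|$. If $t$ is supported on $S$, then $t^TN't\leq\sum_{u\in S}(d_u+r_u)t_u^2$. Hence
\begin{equation}\label{xi}
\xi\geq\sum_{u\in S}\frac{N_{uv}^2}{d_u+r_u}.
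\end{equation}
Let $S_0$ consist of the neighbors $u$ of $v$ with $k_u\leq2$ and $d_u\leq7$, together with one neighbor of $v$ from each special component of $N'$ that is not a component of $N$. Put
$$c(5)=0.019,\qquad c(6)=0.01522,\qquad c(7)=0.0106.$$
Then $c(d)\geq2\eps$, and $c(d)\geq g(d,k)-g(d,k-1)$ for $k=1,2$. So the induction step is complete if we find a vertex $v$ with
\begin{equation}\label{step}
h(d_v)-\log(d_v-\xi)\geq g(d_v,k_v)+\sum_{u\in S_0}c(d_u).
\end{equation}
The left-hand side is at least $\xi/d_v+\frac12(\xi/d_v)^2$ if $d_v\leq7$. It is at least $\xi/8$ if $d_v\geq8$, by the concavity of the logarithm.
\medskip

\noindent\emph{Case 1: there is an edge $uv$ with $|N_{uv}|\geq2$, $k_v\leq2$ and $d_u,d_v\leq7$.} The left-hand side of \eqref{step} is at least $4/49$, and the right-hand side is at most $4\beta<4/49$.
\medskip

From now on suppose that Case 1 does not occur. Let $S=S_0$, or $S=S_0\cup\{z\}$ for a further neighbor $z$ of $v$ with $d_z\leq7$. Then
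\begin{equation}\label{r}
r_u\leq1\quad\text{for all }u\in S_0.
\end{equation}
Indeed, if $k_u\leq2$, then $u$ has at most one neighbor in $S$, and the corresponding entry is $\pm1$. If $u$ was chosen from a special component of $N'$, then no other vertex of that component is in $S_0$.
\medskip

\noindent\emph{Case 2: some $d_v\geq8$.} By \eqref{xi} and \eqref{r} we have $\xi/8\geq\sum_{u\in S_0}\frac1{8(d_u+1)}\geq\sum_{u\in S_0}c(d_u)$.
\medskip

\noindent\emph{Case 3: all diagonal entries are at most $7$, and some $k_v\geq3$.} If there is an off-diagonal entry of absolute value at least $2$, then we choose $v$ to be an end of the corresponding edge. This is possible since Case 1 does not occur. Write $d=d_v$, and set
$$A=\min_{5\leq a\leq7}\left(\frac1{d(a+1)}-c(a)\right),\qquad B=\min_{5\leq a\leq7}\left(\frac1{da}-c(a)\right),$$
where $a$ is an integer. We bound $\xi/d-\sum_{u\in S_0}c(d_u)$ from below by \eqref{xi} and \eqref{r}. If $|S_0|\geq3$, take $S=S_0$. The edges inside $S_0$ form a matching, so some $r_u$ is zero when $|S_0|=3$. If $|S_0|\in\{1,2\}$, add a further neighbor $z$, for which $r_z\leq|S_0|$. If $S_0$ is empty, then either the large entry at $v$ gives $\xi\geq4/7$, or there is no large entry and any two neighbors give $\xi\geq2/8$. We obtain the following lower bounds.
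$$\begin{array}{|c|c|ccc|}\hline
 & & d=5&d=6&d=7\\ \hline
 & A&0.0133&0.0085&0.0048\\
 & B&0.0179&0.0125&0.0085\\ \hline
|S_0|\geq3&\min(4A,2A+B)&0.0445&0.0295&0.0181\\
|S_0|=2&2A+1/(9d)&0.0488&0.0355&0.0254\\
|S_0|=1&A+1/(8d)&0.0383&0.0293&0.0226\\
|S_0|=0&1/(4d)&0.0500&0.0416&0.0357\\ \hline
\end{array}$$
Each number in the last four rows is at least $g(d,2)$, except for $0.0181$. In that case $\xi\geq2/8+1/7$, so $\frac12(\xi/7)^2>0.0015$ makes up the difference. This proves \eqref{step}.
\medskip

If none of the three cases occurs, then Lemma~\ref{paths} applies to every component.
\end{proof}

\section{Neighborhoods in triangulations}\label{sec:lobes}

Let $G$ be a triangulation. The neighbors of a vertex $v$, in their order around $v$, form a cycle $L(v)$. The faces not incident with $v$ form a closed disc $\Delta(v)$ bounded by $L(v)$. Every edge of $L(v)$ lies in one face of $\Delta(v)$, and the third vertex of this face is the \emph{apex} of the edge. A vertex outside $L(v)\cup\{v\}$ is \emph{private} for $v$ if it has exactly one neighbor on $L(v)$.

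\begin{Def}
A \emph{bridge of $v$} is either a chord of $L(v)$, or a path $wuw'$ with $w,w'\in L(v)$ and $u\notin L(v)\cup\{v\}$. We exclude those paths in which $ww'$ is an edge of $L(v)$ and $u$ is its apex.

A bridge cuts $\Delta(v)$ into two closed discs, called \emph{lobes of $v$}. A lobe is bounded by its bridge and an arc $w_0w_1\dots w_m$ of $L(v)$. Its \emph{length} is $m$, and its \emph{middle vertices} are $w_1,\dots,w_{m-1}$. It is \emph{minimal} if it contains no other lobe of $v$. Two lobes are \emph{separate} if they have no common face.
\end{Def}

Every lobe contains a minimal lobe of no greater length. In particular, a vertex with a bridge has two separate minimal lobes.

\begin{Lemma}\label{lobes}
A minimal lobe $\Lambda$ of $v$ with arc $w_0\dots w_m$ has one of the following types.
\begin{enumerate}
\item[(a)] Its bridge is a chord, $m=2$, and $d(w_1)=3$.
\item[(b)] Its bridge is $w_0uw_m$, $m=2$, and the neighbors of $w_1$ are $v,w_0,u,w_2$.
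\item[(c)] Its bridge is $w_0uw_m$, and no bridge of $v$ ends at a middle vertex. The apex $y_i$ of $w_{i-1}w_i$ lies in the interior of $\Lambda$ and has no further neighbor on $L(v)$. Every other interior vertex of $\Lambda$ with a neighbor on $L(v)$ is private. A middle vertex $w_i$ has exactly $d(w_i)-5\geq0$ private neighbors.
\end{enumerate}
\end{Lemma}

\begin{proof}
By minimality, $\Lambda$ contains no bridge of $v$ other than its own. Suppose that this bridge is a chord, and let $w_0yw_m$ be the face of $\Lambda$ along it. If $y\notin L(v)$, then $w_0yw_m$ is another bridge. So $y\in L(v)$. Neither $w_0y$ nor $yw_m$ is a chord, and we get (a).

Now let the bridge be $w_0uw_m$. If $u$ is adjacent to a middle vertex $w_i$, then neither $w_0uw_i$ nor $w_iuw_m$ is a bridge, and we get (b). Otherwise no $y_i$ equals $u$, and no $y_i$ lies on $L(v)$, as $\Lambda$ contains no chord. Any two neighbors on $L(v)$ of an interior vertex $y$ of $\Lambda$ must form an edge of the arc with apex $y$. Thus the neighbors of a middle vertex $w_i$ are $v,w_{i-1},w_{i+1},y_i,y_{i+1}$ and private vertices, and (c) follows.
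\end{proof}

\begin{Def}
A minimal lobe of type (c) is \emph{bare} if its interior contains no private vertex. It is \emph{long} if it is bare and has length at least $3$.
\end{Def}

In a bare lobe all middle vertices have degree $5$, and $w_0y_1u$ and $w_my_mu$ are faces. If its length is $1$, then $d(y_1)=3$.

\begin{Lemma}\label{chords}
\textup{(i)} If $d_v\geq4$ and $v$ has no bridge, then every $w\in L(v)$ has exactly $d_w-5\geq0$ private neighbors.

\textup{(ii)} Let $d_v\in\{6,7\}$, and suppose that $L(v)$ has a chord. Then either at least two vertices of $L(v)$ have an odd number of common neighbors with $v$, or $v$ has three pairwise separate lobes of lengths $2$, $2$ and $d_v-4$.
\end{Lemma}

\begin{proof}
In (i) no apex lies on $L(v)$. A vertex outside $L(v)\cup\{v\}$ with more than one neighbor on $L(v)$ is an apex and has exactly two such neighbors. So we can count as in Lemma~\ref{lobes}(c).

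In (ii), a vertex of $L(v)$ incident with $j$ chords has $j+2$ common neighbors with $v$. If some $j$ is odd, then at least two are. Otherwise the chords contain a cycle. Since chords do not cross, the edges of this cycle cut off pairwise separate lobes. Their lengths are at least $2$ and add up to $d_v\leq7$.
\end{proof}

\subsection{Poles} A \emph{pole} is a vertex of degree $5$ that has no bridge and all of whose neighbors have degree $5$. A \emph{cluster} is a component of the subgraph induced by the poles. Its \emph{rim} is the set of non-poles adjacent to it.

\begin{Lemma}\label{poles}
Suppose that $G$ is not the icosahedron.
\begin{enumerate}
\item[(i)] A cluster has $1$, $2$ or $3$ vertices, and its rim has $5$, $6$ or $6$ vertices, respectively. Different clusters have disjoint rims.
\item[(ii)] If $d_v\geq6$ and $v$ has a neighbor in the rim of a cluster of size $3$, then $L(v)$ has a chord.
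\item[(iii)] If $d_v\geq6$, then no middle vertex of a bare lobe of $v$ of length $3$ is adjacent to a pole.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P$ be a pole with $L(P)=v_1\dots v_5$, and let $a_i$ be the apex of $v_iv_{i+1}$, with indices modulo $5$. The $a_i$ are distinct, they form a cycle, and they are exactly the vertices at distance $2$ from $P$.

Suppose that $a_5,a_1,a_2$ have degree $5$. Then the faces along $a_4a_5$, $a_5a_1$, $a_1a_2$, $a_2a_3$ on the side away from $P$ have the same third vertex $b$. The twelve vertices named so far span an icosahedron, and all of its faces except $a_3a_4b$ are faces of $G$. So $a_3a_4b$ is a separating triangle. Each vertex $z$ of this triangle has $d_z\geq6$, and $L(z)$ has a chord.

It follows that $a_1$ is not a pole, since otherwise $a_5,a_1,a_2,b$ would all have degree $5$. By symmetry, any two poles at distance at most $2$ are adjacent. So different rims are disjoint, and up to symmetry the cluster of $P$ is $\{P\}$, $\{P,v_1\}$ or $\{P,v_1,v_2\}$. The respective rims are
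$$\{v_1,\dots,v_5\},\qquad\{v_2,\dots,v_5,a_5,a_1\},\qquad\{v_3,v_4,v_5,a_5,a_1,a_2\}.$$
This proves (i). In the last case $a_5,a_1,a_2$ have degree $5$, and the neighbors of the rim of degree at least $6$ are $a_3,a_4,b$. This proves (ii).

For (iii) use the notation of Lemma~\ref{lobes}(c), and suppose that $w_1$ is adjacent to a pole. The pole is neither $v$ nor a neighbor of $v$, so it is $y_1$ or $y_2$. Then both of these adjacent vertices have degree $5$. Hence $L(y_1)=w_0w_1y_2zu$ and $L(y_2)=w_1w_2y_3zy_1$ for some vertex $z$. As $u$ is adjacent to $y_3$, the path $y_2y_3u$ is a bridge of $y_1$, and $y_1uy_3$ is a bridge of $y_2$. This is a contradiction. The case of $w_2$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{det}}\label{sec:proof}

The cases $n\leq3$ are immediate, so let $n\geq4$. Extend $G$ to a triangulation on the same vertex set. If the result is the icosahedron, flip one of the added edges. Thus we may assume that $G$ is a triangulation other than the icosahedron. The determinant is an affine function of each entry, so we may also assume that $M_{uv}=\pm1$ for all adjacent $u,v$, and that $\det M\neq0$.

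The matrix $N=MM^T$ is positive definite, and its diagonal entries are the degrees $d_v$ of $G$. Let $H$ be the graph of $N$, with degrees $k_v$. Neighbors and degrees refer to $G$ unless $H$ is mentioned. We need only one property of $H$: \emph{two vertices with an odd number of common neighbors in $G$ are adjacent in $H$.}

Let $s=0.1636$, and give each vertex the charge
$$\mu(v)=\log\alpha+s(d_v-6)-h(d_v)+g(d_v,k_v).$$

\begin{Prop}\label{charge}
We have $\sum_v\mu(v)\geq2\eps\,e(N)$.
\end{Prop}

Since $\sum_v(d_v-6)=-12$, Theorem~\ref{gram} and Proposition~\ref{charge} give $\log\det N\leq n\log\alpha-12s$. Hence
$$|\det M|\leq e^{-6s}(1+\sqrt2)^n,\qquad\text{where}\quad e^{-6s}=0.3747\ldots<\frac38.$$
So it remains to prove the proposition.

Put $p=0.0103$ and $\bar k_v=\min(k_v,2)$. From $\log\alpha=1.762747\ldots$ we get the following lower bounds on the initial charges.
$$\begin{array}{|c|c|c|c|c|c|}\hline
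d_v&3&4&5&6,\ 7&\geq8\\ \hline
\mu(v)\geq&0.173&0.049+\beta\bar k_v&\beta\bar k_v-p&-3\eps(2-\bar k_v)&0\\ \hline
\end{array}$$
We say that $v$ \emph{supports} its neighbor $w$ if $v$ is the only common neighbor of $w$ and some other vertex. Different supporters of $w$ yield different $H$-neighbors of $w$. We move charge by the following rules.
\begin{enumerate}
\item[(R1)] A vertex $y$ of degree $3$ gives $\beta$ to each $v$ such that $y$ lies on $L(v)$ or is the apex of an edge of $L(v)$.
\item[(R2)] A vertex $x$ of degree $4$ gives $\beta$ to a neighbor $v$ if $v$ and the vertex opposite to $v$ on $L(x)$ have at least four common neighbors. It gives $\eps$ to every other neighbor.
\item[(R3)] A vertex $w$ of degree $5$ gives a neighbor $v$ the first of the following amounts that applies, and nothing if none applies:
\begin{enumerate}
\item[(i)] $\beta$, if $w$ is the middle vertex of a bare lobe of $v$ of length $2$;
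\item[(ii)] $3\eps/2$, if $d_v\geq6$, $w$ is a middle vertex of a bare lobe of $v$ of length $3$, and $v$ supports $w$;
\item[(iii)] $\eps$, if $d_v\geq6$, $L(v)$ has no chord, and no bridge of $v$ ends at $w$.
\end{enumerate}
\item[(R4)] Each pole receives $p$, in equal parts from the vertices of the rim of its cluster.
\end{enumerate}

The conditions of (R3)(iii) imply that $v$ supports $w$. Indeed, let $w'$ be at distance $3$ from $w$ along $L(v)$. A second common neighbor of $w$ and $w'$ would give a chord, or a bridge ending at $w$. Consequently, if $d_v\geq6$ and $L(v)$ has no chord, then
\begin{equation}\label{long}
\text{the middle vertices of any long lobe of $v$ give $v$ at least $3\eps$ in total.}
\end{equation}
The other minimal lobes are covered by the next lemma.

\begin{Lemma}\label{witness}
Every minimal lobe of $v$ that is not long has a \emph{witness}. This is either an $H$-neighbor of $v$ outside $L(v)$, or a middle or interior vertex of the lobe that gives $\beta$ to $v$. Separate lobes have different witnesses.
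\end{Lemma}

\begin{proof}
For type (a) take $w_1$. For type (b) take $u$ if it has exactly three neighbors on $L(v)$, and $w_1$ otherwise. For type (c) take a private vertex in the interior if there is one. Otherwise take $y_1$ if $m=1$, and $w_1$ if $m=2$.

Separate lobes share no middle or interior vertices. A witness $u$ of type (b) is not private. It cannot serve two separate lobes, since that would require four edges of $L(v)$ among its three neighbors on $L(v)$.
\end{proof}

\begin{Lemma}\label{nonneg}
All final charges are nonnegative. The final charge of $v$ is at least $\eps$ if $d_v\leq4$, or if $d_v=5$ and $k_v=2$.
\end{Lemma}

\begin{proof}
Vertices of degree at least $8$ give nothing away. A vertex of degree $3$ gives at most $6\beta=0.114$, and keeps more than $\eps$.
\medskip

\noindent\emph{Degree $4$.} If $x$ gives only $4\eps$, then it keeps more than $\eps$. Otherwise two opposite vertices of $L(x)$ have a common neighbor outside $L(x)\cup\{x\}$, so $x$ has two separate lobes of length $2$. By Lemma~\ref{witness}, its initial charge and its receipts add up to at least $0.049+2\beta$. It gives at most $4\beta$, and keeps at least $0.011$.
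\medskip

\noindent\emph{Degrees $6$ and $7$.} Such a vertex $v$ gives nothing away. We must show that it receives at least $3\eps(2-k_v)$ when $k_v\leq1$.

If $v$ has no bridge, then by Lemma~\ref{chords}(i) at least $6-k_v\geq3(2-k_v)$ of its neighbors have degree $5$, and each gives it $\eps$. If $v$ has a bridge but $L(v)$ has no chord, take two separate minimal lobes. By Lemma~\ref{witness} and \eqref{long}, each provides its own $H$-neighbor or its own payment of at least $3\eps$, as $\beta\geq3\eps$. If $L(v)$ has a chord, then $k_v\leq1$ forces the second alternative of Lemma~\ref{chords}(ii). So there are two separate minimal lobes of length at most $2$, and Lemma~\ref{witness} applies to both.
\medskip

\noindent\emph{Degree $5$.} A pole gives nothing away. Indeed, it has no neighbor of degree at least $6$, and we will see in a moment that a vertex paying by (R3)(i) has a bridge. So a pole $w$ ends with at least $\beta\bar k_w$.

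Suppose that $w$ pays $v$ by (R3)(i). Then $L(w)=vw_0y_1y_2w_2$, and $u$ is adjacent to $w_0,y_1,y_2,w_2$ but not to $w$. The bridges $w_0uw_2$ and $w_0uy_2$ of $w$ cut off two separate lobes of length $2$. So the initial charge and the receipts of $w$ add up to at least $2\beta-p$. For $v'\in\{w_0,y_1\}$, either $ww_2$ is a chord of $L(v')$ or $ww_2u$ is a bridge of $v'$. By symmetry, every neighbor of $w$ other than $v$ has a bridge ending at $w$. Hence $w$ makes no other payment by (R3), and no neighbor of $w$ is a pole. Thus $w$ keeps at least $\beta-p=0.0087>\eps$.

Now let $w$ be any other vertex of degree $5$. If $w$ has a bridge, then it has a minimal lobe of length at most $2$, and hence a witness. If not, then it has a neighbor of degree at least $6$, and $k_w\geq1$ by Lemma~\ref{chords}(i). So before paying, $w$ has at least $\beta-p=0.0087$. If $k_w\geq2$, it has at least $2\beta-p=0.0277$. Let $j$ be the number of vertices that $w$ pays by (R3). They all support $w$, so $j\leq k_w$.

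Assume first that $w$ lies in no rim. If $k_w\leq1$, it pays at most $3\eps/2<0.0087$. If $k_w=2$, it pays at most $3\eps$ and keeps more than $\eps$. In all cases it pays at most $5\eps<0.0277$. To see this, note that neighbors of degree $5$ get nothing, while a vertex paid by (R3)(ii) is next to a vertex of degree $5$ on $L(w)$. According as $w$ has no, one, or at least two neighbors of degree $5$, it therefore pays at most $5\eps$, $2\cdot\frac32\eps+2\eps$, or $3\cdot\frac32\eps$.

Finally, let $w$ lie in a rim. It has at least three neighbors of degree $5$, so $j\leq2$. By Lemma~\ref{poles}(iii) it pays nothing by (R3)(ii). If the cluster has at most two vertices, then $w$ pays at most $p/3+j\eps$, by Lemma~\ref{poles}(i). If the cluster has three vertices, then $j=0$ by Lemma~\ref{poles}(ii), and $w$ pays $p/2$. The claim follows from
$$\max(p/3+\eps,\ p/2)<0.0087\qquad\text{and}\qquad p/3+2\eps<0.0277-\eps.\qedhere$$
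\end{proof}

We still have to pay for the special components.

\begin{Lemma}\label{cycles}
Every special component $C$ of $H$ has at least two vertices with final charge at least $\eps$.
\end{Lemma}

\begin{proof}
Call a vertex of $C$ \emph{poor} if its final charge is less than $\eps$. We may assume that there is a poor vertex $v$. We have $k_v=2$, so $d_v\in\{6,7\}$ by Lemma~\ref{nonneg}. Its initial charge is nonnegative, so it receives nothing.

First, $L(v)$ has no chord. Suppose otherwise, and apply Lemma~\ref{chords}(ii). In the first alternative both $H$-neighbors of $v$ lie on $L(v)$. Then no lobe has a witness, so a minimal lobe on the shorter side of a chord is long. In the second alternative there are three separate minimal lobes of length at most $3$ and at most two witnesses. In both cases $v$ has a bare lobe of length $3$. Let $w_{-1},w_0,\dots,w_4$ be consecutive on $L(v)$, where $w_0\dots w_3$ is the arc of this lobe. Then $v$ is the only common neighbor of $w_1$ and $w_4$, unless $w_0w_4$ is a chord. Likewise, $v$ is the only common neighbor of $w_2$ and $w_{-1}$, unless $w_3w_{-1}$ is a chord. These two chords would cross. So $v$ supports $w_1$ or $w_2$ and is paid by (R3), a contradiction.

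Next, $v$ has a bridge, since otherwise at least four neighbors would pay it by Lemma~\ref{chords}(i) and (R3)(iii). As $v$ receives nothing, each of its minimal lobes has type (c), is not bare, and has no middle vertex of degree $5$. For each minimal lobe there is another one separate from it, and $k_v=2$. So each minimal lobe of $v$ has exactly one private vertex in its interior.

We claim that \emph{every minimal lobe $\Lambda$ of a poor vertex $v$ contains in its interior a vertex of $C$ that is not poor.} Applied to two separate lobes, this proves the lemma. We use induction on the number of faces in $\Lambda$. Let $x$ be the private vertex in the interior of $\Lambda$. It belongs to $C$, and we may assume that it is poor. Then $d_x\geq6$ and $L(x)$ has no chord.

Suppose that $m=1$, and that $x$ is adjacent to $w_0$, say. Then $w_1y_1u$, $w_0y_1x$ and $w_0xu$ are faces. So $y_1u$ is a chord of $L(x)$, a contradiction. Hence $m\geq2$. Each middle vertex has a private neighbor, so $m=2$ and $L(w_1)=vw_0y_1xy_2w_2$. The vertices $w_0,w_2$ have no private neighbors in the interior of $\Lambda$, so $u$ is adjacent to $y_1$ and $y_2$.

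Now $y_1,w_1,y_2$ are consecutive on the chordless cycle $L(x)$ of length at least $6$. Therefore $u\notin L(x)$, and $y_1uy_2$ is a bridge of $x$. The cycle $xy_1uy_2$ bounds a disc properly contained in $\Lambda$. This disc contains a lobe of $x$, and hence a minimal one. The induction hypothesis for that lobe proves the claim.
\end{proof}

The rules preserve the total charge, so Lemmas~\ref{nonneg} and~\ref{cycles} prove Proposition~\ref{charge}. This completes the proof of Theorem~\ref{det}.

\section{Theorem~\ref{main} revisited}\label{sec:revisited}

The upper bound in Theorem~\ref{main} follows from Theorem~\ref{det} and \eqref{kasteleyn}, where we orient each component separately. The icosahedron is a true exception. In it, any two vertices with a common neighbor have exactly two, and the resulting $4$-cycle encloses $0$ or $8$ vertices. So Kasteleyn's orientation satisfies $KK^T=5I$, and there are $5^3=125$ perfect matchings.

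We turn to the lower bound. For $m\geq2$ let $G_m$ have \emph{levels} $\{a_i,b_i\}$, $1\leq i\leq m$, and two further vertices, the \emph{top} and the \emph{bottom}. Join consecutive levels completely, and add the edges $a_ia_{i+2}$ and $b_ib_{i+2}$. Join the top to all vertices of the first two levels, and the bottom to all vertices of the last two levels.

The graph $G_m$ has $n=2m+2$ vertices, and it is planar. Indeed, place $a_i$ on a cylinder at height $-i$, at angle $0$ for even $i$ and at angle $\pi/2$ for odd $i$. Place $b_i$ opposite to $a_i$. The edges between levels form four vertical paths and four zigzags between them, and the top and the bottom close the two ends.

\begin{Prop}
For $n=2m+2$ we have
$$\PM(G_m)=\frac{(1+\sqrt2)^{n/2}+(1-\sqrt2)^{n/2}}2\pm1.$$
\end{Prop}

\begin{proof}
Delete the top and one vertex of level $1$, and let $E_m$ be the number of perfect matchings of the remaining graph. Define $F_m$ in the same way with level $2$. Exchanging $a_i$ and $b_i$ on all levels of one parity is an automorphism, so the choice of the vertex does not matter. Clearly $\PM(G_m)=2E_m+2F_m$ and $E_2=F_2=2$. Put $E_1=E_0=1$ and $E_{-1}=0$. Then
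$$E_m=2E_{m-1}+F_{m-1}\quad(m\geq3),\qquad F_m=2E_{m-2}+E_{m-3}\quad(m\geq2).$$
For the first identity, match the remaining vertex of level $1$ into level $2$ or level $3$. For the second let $m\geq3$. There are two ways to match one vertex of level $1$ into level $2$ and the other into level $3$. Otherwise both are matched into level $3$, and the remaining vertex of level $2$ is matched into level $4$, or to the bottom if $m=3$.

Hence $\PM(G_m)$, $m\geq2$, satisfies the linear recurrence with characteristic polynomial
$$x^4-2x^3-2x-1=(x^2-2x-1)(x^2+1).$$
Its first four values are $8,18,40,98$, and those of the fraction in the statement are $7,17,41,99$. The difference is therefore the periodic sequence $1,1,-1,-1,\dots$.
\end{proof}

This finishes the proof of Theorem~\ref{main}.

\begin{Rem}
The construction shows why paths are the critical case of Theorem~\ref{gram}. Away from the ends of $G_m$ all degrees are $6$, and the only vertices with an odd number of common neighbors with $a_i$ are $a_{i-4}$ and $a_{i+4}$. In the triangular lattice every vertex has six such partners instead of two.

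We have not determined the exact maximum for each $n$. By Theorem~\ref{main}, for large even $n$ its ratio to $(1+\sqrt2)^{n/2}$ lies between $1/2-o(1)$ and $0.613$.
\end{Rem}

\end{document}
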